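# Ginibre scaling in translation-invariant quantum circuits: a microscopic derivation, and its breakdown at fixed local dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shivam, De Luca, Huse and Chan conjectured that the spectral form factor of a chaotic translation-invariant circuit has the scaling form of the Ginibre ensemble. We prove this for a ring of $L$ Haar-random cells coupled by any fixed entangling gate, provided the cell dimension is at least a constant times $L$. The Thouless length is $e^{tS_2/2}$, where $S_2$ is the second Rényi operator entanglement of the gate. The condition on the dimension is optimal up to logarithms. For infinitely large cells we also find the full law of the dual transfer matrix, with and without time periodicity. In the temporally random case it is exactly Ginibre when the operator Schmidt spectrum is flat. At fixed local dimension we disprove the conjecture: for the Haar brick-wall circuit, every $q\ge2$ and every choice of Thouless length, the averaged form factor has no nontrivial finite scaling limit.

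---

***Introduction.—*** Random matrices describe the spectral correlations of chaotic quantum systems [1], and unitary circuits have made this connection calculable for many-body dynamics [2,3]. A translation-invariant (TI) circuit $\mathcal W$ with $t$ time steps and $L$ unit cells can also be contracted along space, using a non-Hermitian dual transfer matrix $V$. Its spectral form factor (SFF) is

$$K(t,L)=\langle|\mathrm{Tr}\,\mathcal W|^2\rangle=\langle|\mathrm{Tr}\,V^L|^2\rangle. \tag{1}$$

Shivam, De Luca, Huse and Chan [4] found numerically that $V$ has the level statistics of the complex Ginibre ensemble (GinUE). They replaced $V$ by a Ginibre matrix and conjectured that temporally random TI circuits obey

$$\frac KL\to\kappa(x)=\frac{2\sinh(x^2/2)}{x^2},\qquad t,L\to\infty,\quad \frac{L}{L_{\rm Th}(t)}\to x, \tag{2}$$

with a model-dependent Thouless length $L_{\rm Th}$ obtained by fitting.

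To our knowledge, Eq. (2) has not been derived from a unitary circuit. The available microscopic calculation, for the random phase model at infinite local dimension, gives the different function $e^{-x}[1-\ln(1-x)]$ [5]. Later work uses Ginibre transfer matrices as an ansatz [6,7]. Ginibre statistics has been proved for a different object, the Kraus operators of Haar-random and dual-unitary evolution [8].

Here we derive the Ginibre transfer matrix (Theorem 1) and prove Eq. (2) under a nearly optimal condition on the local dimension (Theorem 2). We then show that Eq. (2) is false for the brick-wall model on which it was tested (Theorem 3). Proofs are in the Supplementary Material.

***Heuristics.—*** Two effects compete. Averaging pairs the cells of $\mathcal W$ with those of $\mathcal W^*$, and the $L$ rigid translations give the ramp $K=L$. Exchanging two intervals cuts four bonds. This can be done in about $L^4/24$ ways and costs $e^{-2tS_2}$, which suggests the first correction in $\kappa(x)=1+x^4/24+\dots$.

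On the other hand, the number of random parameters in a TI circuit does not grow with $L$. Fine-tuned samples with exponentially large trace therefore dominate the average once $L$ is large enough. The local dimension decides which effect sets in first.

***Models.—*** In the *cell model*, each cell is $\mathbb C^d\otimes\mathbb C^m\otimes\mathbb C^d$, of dimension $D=d^2m$. We call the three factors left, bulk and right. A fixed gate $g\in U(d^2)$ acts on the right factor of cell $j$ and the left factor of cell $j+1$. With $C=\bigotimes_{j\in\mathbb Z_L}g_{j,j+1}$, the circuit is

$$\mathcal W=u_t^{\otimes L}C\cdots u_1^{\otimes L}C,$$

where the $u_s$ are Haar distributed on $U(D)$.

Let $\mathrm{tr}$ denote the normalized trace. The operator Schmidt decomposition of the gate is

$$g=\sum_{\alpha=1}^r\sqrt{p_\alpha}\,A_\alpha\otimes B_\alpha,\qquad \mathrm{tr}\,A_\alpha A_\beta^\dagger=\mathrm{tr}\,B_\alpha B_\beta^\dagger=\delta_{\alpha\beta},$$

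with $p_\alpha>0$ and $\sum_\alpha p_\alpha=1$. We assume only that $r\ge2$, so that the norms $\|p\|_k$ decrease strictly in $k$. Define

$$\rho=\mathrm{diag}(p)^{\otimes t},\qquad S_2=-\ln\sum_\alpha p_\alpha^2,\qquad L_*=\|p\|_2^{-t}=e^{tS_2/2}.$$

The *brick-wall model* (BWM) of Ref. [4] has $2L$ sites of dimension $q$. Each step applies one Haar gate from $U(q^2)$ to all odd bonds and an independent one to all even bonds.

In the *TI* version of either model, the random gates are redrawn at every step. In the *TI Floquet* version they are drawn once. Given a length $\ell(t)\to\infty$, the *scaling limit at $x$* is the common limit, if there is one, along all integer sequences with $t\to\infty$ and $L/\ell(t)\to x$.

***Dual spectral statistics.—*** Inserting the Schmidt decomposition on every bond gives $\mathrm{Tr}\,\mathcal W=\mathrm{Tr}\,V^L$, where

$$V=\rho^{1/2}Y,\qquad Y_{\boldsymbol\alpha\boldsymbol\beta}=\mathrm{Tr}\,[u_tF_{\alpha_t\beta_t}\cdots u_1F_{\alpha_1\beta_1}],\qquad F_{\alpha\beta}=B_\alpha\otimes1\otimes A_\beta .$$

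This matrix has size $N=r^t$. Any other convention for $V$ gives the same nonzero eigenvalues, since the traces of the powers agree.

Let $T$ shift the $t$ Schmidt indices cyclically. Let $\rho_\omega$ be the restriction of $\rho$ to the eigenspace $T=e^{i\omega}$.

**Theorem 1.** *Fix $g$ and $t$, and let $m\to\infty$. In distribution and in all moments,*

$$V\to\rho^{1/2}G\quad\text{(TI)},\qquad V\to\sqrt t\,\bigoplus_\omega\rho_\omega^{1/2}G_\omega\quad\text{(TI Floquet)},$$

*where $G$ and the $G_\omega$ have independent standard complex Gaussian entries.*

If $p$ is flat, as for a controlled-$Z$ or a dual-unitary gate, the TI limit is exactly the GinUE with variance $1/N$. The joint eigenvalue law then converges to the Ginibre law. So do the spacing distribution and the dissipative SFF measured in Ref. [4].

***SFF and the Ginibre scaling form.—*** For any density matrix $\rho$, put $\mu_k=\mathrm{Tr}\,\rho^k$ and $\mathcal K_L(\rho)=\langle|\mathrm{Tr}(\rho^{1/2}G)^L|^2\rangle$. Writing $[z^n]$ for a Taylor coefficient, we obtain

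$$\frac{\mathcal K_L(\rho)}L=\sum_{n=0}^L\frac{L!}{(L-n)!}\int_0^1\!ds\,[z^n]\exp\sum_{k\ge2}\frac{s^k-(s-1)^k}{k}\,\mu_kz^k . \tag{3}$$

It follows that, as $L\to\infty$,

$$L^2\mu_2\to x^2\ \text{ and }\ L\|\rho\|\to0\quad\Longrightarrow\quad\frac{\mathcal K_L(\rho)}L\to\int_0^1e^{(s-1/2)x^2}ds=\kappa(x). \tag{4}$$

In the cell model both conditions hold when $L/L_*\to x$, because $\|p\|_\infty<\|p\|_2$.

Equation (3) also explains the result of Ref. [5]. The permutation sum found there corresponds to $\mu_k=e^{-k\epsilon t}$ for $k\ge2$. These moments describe a single finite Schmidt weight, with the remainder spread infinitely thinly, so the second condition in (4) fails. For $Le^{-\epsilon t}\to x<1$, Eq. (3) instead tends to

$$\int_0^1e^{-x}\,\frac{1+(1-s)x}{1-sx}\,ds=e^{-x}[1-\ln(1-x)].$$

Our main positive result removes the need to take $m\to\infty$ first.

**Theorem 2.** *Consider the TI cell model with $t\to\infty$ and $L/L_*\to x\in(0,\infty)$. There is a constant $\Gamma$, depending only on $g$, such that:*

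*(i) If $m\ge\Gamma L$, then $K/L=\mathcal K_L(\rho)/L+O(t/m)$, and hence $K/L\to\kappa(x)$.*

*(ii) If $2\le m\le L/(2d^4t\ln t)$, then $K\ge e^{L/3}$ for large $t$.*

Thus Eq. (2) holds, with $L_{\rm Th}=L_*$ and no fitted parameter, for cells of $\log_2L+O(1)$ qubits. Since $t$ is of order $\ln L$, the two regimes differ in $m$ only by a factor $O(\ln L\,\ln\ln L)$.

***Floquet circuits.—*** In this section we take $m\to\infty$ first. Reference [4] described time periodicity through a postulated coupling $J(\tau)$ between local pairings. In the cell model it can be computed:

$$J(\tau)=\mathrm{Tr}(\rho T^\tau)=\|p\|_{o(\tau)}^t,\qquad \hat J(\omega)=\sum_\tau e^{-i\omega\tau}J(\tau)=t\,\mathrm{Tr}\rho_\omega ,$$

where $o(\tau)$ is the order of $\tau$ in $\mathbb Z_t$. For the TI Floquet circuit,

$$K=\sum_\omega\hat J(\omega)^L\,\mathcal K_L\!\left(\frac{\rho_\omega}{\mathrm{Tr}\rho_\omega}\right),\qquad \frac K{tL}\to\kappa(x)\ \text{ when }\ \frac{L\sqrt t}{L_*}\to x. \tag{5}$$

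This establishes, for the cell model, the first of the two scenarios proposed in Ref. [4].

If instead each cell has its own time-independent Haar gate, then $K=\sum_\omega\hat J(\omega)^L$. For prime $t$ this is exactly the Potts partition function of Refs. [2,4]. Along even $t$ the shift $\tau=t/2$ dominates the correction, and $K/t\to\cosh x$ when $L/L_*\to x$.

***Fixed local dimension.—*** Theorem 2(ii) leaves open whether Eq. (2) could hold at fixed dimension with a shorter Thouless length. For the BWM we exclude this.

**Theorem 3.** *Fix $q\ge2$ and any function $\ell(t)\to\infty$.*

*(i) The TI BWM satisfies $K\ge q^{4L}(L+1)^{-2q^4t}$. If the scaling limit of $K/L$ exists and is finite at some $x>0$, then it equals $1$.*

*(ii) The TI Floquet BWM satisfies $K\ge q^{4L}(tL+1)^{-2q^4}$. If the scaling limit of $K/(tL)$ is finite and positive at both $x>0$ and $x'>0$, then $x'/x\le2q^4+1$.*

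Since $\kappa(x)>1$, part (i) contradicts Eq. (2) at every $x>0$. Both TI Floquet scaling forms of Ref. [4] require a finite positive limit of $K/(tL)$ for all $x>0$, so part (ii) contradicts both.

***Discussion.—*** The Ginibre scaling form is exact for a family of nearest-neighbour unitary circuits, and it depends on the coupling gate only through $S_2$. It does not hold in general at fixed local dimension.

Theorem 3 concerns the ensemble average (1) at large $t$. It is compatible with the collapse seen in Ref. [4] at short times and with finitely many samples. Typical samples and local dual statistics at fixed $q$ are not settled here. Neither are the logarithmic window in Theorem 2 and the finite-$m$ version of Eq. (5).

---

# Supplementary Material

The proofs are arranged as follows.

- A. Gaussian limit of the dual transfer matrix (Theorem 1)
- B. SFF at infinite cell dimension (Eqs. (3)–(5))
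- C. SFF at finite cell dimension (Theorem 2(i))
- D. Lower bounds from rare gates (Theorems 2(ii) and 3(ii))
- E. Absence of a scaling form for the TI brick-wall model (Theorem 3(i))

## A. Gaussian limit of the dual transfer matrix

Gaussian limits for traces of words in Haar unitaries are well known [9]. We give the short argument needed here.

Moments with unequal numbers of $Y$ and $\bar Y$ vanish by phase invariance. Take $k$ factors of each kind. Label the occurrences of $u$, and likewise of $\bar u$, by $(i,s)\in\{1,\dots,k\}\times\mathbb Z_t$.

The Weingarten formula [10] writes the moment as a sum over two bijections $\sigma,\sigma'$ between occurrences of the same gate in $u$ and $\bar u$. They match row and column indices respectively. At fixed $k$ and $t$ their weight is $D^{-kt}[\delta_{\sigma\sigma'}+O(1/D)]$.

The index sums form loops in which $F$ and $F^\dagger$ alternate. Each loop equals $D$ times a normalized trace that does not depend on $m$. There are at most $kt$ loops, since each contains at least one $F$.

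A term therefore survives only if $\sigma=\sigma'$ and every loop contains exactly one $F$. This means that $\sigma$ commutes with $(i,s)\mapsto(i,s+1)$. Such a $\sigma$ pairs whole traces, each pair with a relative time shift $\tau$. The shift is zero in the TI case and arbitrary in the TI Floquet case.

Since $\mathrm{tr}\,F_{\alpha\beta}F_{\alpha'\beta'}^\dagger=\delta_{\alpha\alpha'}\delta_{\beta\beta'}$, the limit is Wick's formula with covariance

$$\langle Y_{\boldsymbol\alpha\boldsymbol\beta}\bar Y_{\boldsymbol\alpha'\boldsymbol\beta'}\rangle=\sum_{\tau\ \rm allowed}\delta_{\boldsymbol\alpha',T^\tau\boldsymbol\alpha}\,\delta_{\boldsymbol\beta',T^\tau\boldsymbol\beta}.$$

In the TI case this is the covariance of $G$. In the TI Floquet case it is that of $t^{-1/2}\sum_\tau T^\tau GT^{-\tau}=\sqrt t\bigoplus_\omega G_\omega$. Gaussian laws are determined by their moments, and $\rho$ commutes with $T$. Theorem 1 follows. ∎

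## B. SFF at infinite cell dimension

### 1. Exact evaluation

Let $c\in\mathfrak S_L$ be the cycle $j\mapsto j+1$. For $\sigma\in\mathfrak S_L$, set $\delta_\sigma=c^{-1}\sigma^{-1}c\sigma$, and let $n_\sigma$ be the number of points that $\delta_\sigma$ moves.

Expand $\mathrm{Tr}(\rho^{1/2}G)^L=\sum_i\prod_j\rho_{i_j}^{1/2}G_{i_ji_{c(j)}}$ in an eigenbasis of $\rho$. The Wick pairing $\sigma$ imposes $i_{c(j)}=i_{\sigma^{-1}c\sigma(j)}$. Hence

$$\mathcal K_L(\rho)=\sum_{\sigma\in\mathfrak S_L}\ \prod_{\gamma\text{ cycle of }\delta_\sigma}\mu_{|\gamma|}. \tag{S1}$$

Boccara's formula [11] states that a permutation with cycle lengths $k_1,k_2,\dots$ can be written as a product of two $L$-cycles in

$$(L-1)!\int_0^1\prod_i\big[s^{k_i}-(s-1)^{k_i}\big]\,ds$$

ways.

Consider the conjugacy class with $m_k$ cycles of each length $k\ge2$, and put $n=\sum_k km_k$. The element $\sigma^{-1}c\sigma$ runs $L$ times through all $L$-cycles. By conjugation invariance, fixing the first factor to be $c^{-1}$ divides the number of factorizations of members of the class by $(L-1)!$. So the number of $\sigma$ with $\delta_\sigma$ in the class is

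$$L\,\frac{L!}{(L-n)!}\int_0^1\prod_{k\ge2}\frac{[s^k-(s-1)^k]^{m_k}}{k^{m_k}\,m_k!}\,ds .$$

Substituting in (S1) gives Eq. (3). Its $n$th term collects the permutations with $n_\sigma=n$.

### 2. Scaling limit

Put $x_L^2=L^2\mu_2$ and $y=L\|\rho\|$, so that $L^k\mu_k\le x_L^2y^{k-2}$. We have $|s^k-(s-1)^k|\le1$ on $[0,1]$. The $n$th term of Eq. (3) is therefore at most

$$\nu_n:=[z^n]\exp\sum_{k\ge2}\frac{L^k\mu_k}kz^k\ \le\ R^{-n}e^{x_L^2R^2}\qquad\text{for } 0<R\le\frac1{2y}. \tag{S2}$$

Under the hypotheses of (4), only $k=2$ survives at fixed $n$, and $L!/[(L-n)!\,L^n]\to1$. Taking $R=2$ in (S2) justifies dominated convergence. This proves (4).

### 3. Floquet circuits

Different frequency blocks have independent uniform phases, so cross terms vanish. Theorem 1 then gives the identity in (5).

The permutation $T^\tau$ has $t/o(\tau)$ cycles of length $o(\tau)$. Hence

$$t\,\mathrm{Tr}\rho_\omega^{\,j}=\sum_\tau e^{-i\omega\tau}\|p\|_{j\,o(\tau)}^{jt}.$$

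Uniformly in $\omega$, this gives

$$\hat J(\omega)=1+\mathbf 1_{t\text{ even}}\,\frac{e^{-i\omega t/2}}{L_*}+o(L_*^{-1}),\qquad t\,\mathrm{Tr}\rho_\omega^2=\frac{1+o(1)}{L_*^2}.$$

Let $L\sqrt t/L_*\to x$. Then $\hat J(\omega)^L\to1$. The normalized block has second moment $(1+o(1))\,t/L_*^2$ and norm at most $(1+o(1))\,t\|p\|_\infty^t$. So (4) applies uniformly to all $t$ blocks, which proves the limit in (5).

If the cells carry independent gates, Theorem 1 applies to each cell separately. Only the identity pairing contributes, so $K=\sum_\omega\hat J(\omega)^L$. For prime $t$, $J(\tau)$ is constant on $\tau\neq0$, which is the Potts weight. For even $t$, $e^{-i\omega t/2}$ takes each sign for half of the frequencies, which gives $\cosh x$.

## C. SFF at finite cell dimension

Assume $D\ge2L$. By Schur–Weyl duality, the twirl $\Phi(O)=\langle u^{\otimes L}Ou^{\dagger\otimes L}\rangle$ is the orthogonal projection onto the span of the cell permutations. These are linearly independent because $D\ge L$. Define a matrix $\mathcal T$ by

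$$\Phi(C\sigma C^\dagger)=\sum_{\sigma'}\mathcal T_{\sigma'\sigma}\,\sigma'.$$

The trace of the map $O\mapsto\mathcal WO\mathcal W^\dagger$ is $|\mathrm{Tr}\,\mathcal W|^2$. The steps are independent, so $K=\mathrm{Tr}\,\mathcal T^t$.

As in the lattice magnet for spatially random circuits [12], unitarity confines the action of $\mathcal T$ to the defects of $\sigma$. The next lemma makes this quantitative, with a bound independent of $L$.

### 1. One time step

Set $w(\sigma)=\prod_\gamma\sum_\alpha p_\alpha^{|\gamma|}$, where $\gamma$ runs over the cycles of $\delta_\sigma$. By (S1), $\mathcal K_L(\rho)=\sum_\sigma w(\sigma)^t$.

**Lemma 1.** *With $\eta=4d^{12}/m$,*

$$\sum_{\sigma'}\big|\mathcal T_{\sigma'\sigma}-w(\sigma)\delta_{\sigma'\sigma}\big|\le w(\sigma)\big(e^{\eta n_\sigma^2}-1\big).$$

*Proof.* Write $C\sigma C^\dagger=\sigma O$ with $O=(\sigma^{-1}C\sigma)C^\dagger$. Then $\Phi(C\sigma C^\dagger)=\sigma\Phi(O)$.

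The layer $\sigma^{-1}C\sigma$ couples the right factor of cell $j$ to the left factor of cell $\sigma^{-1}c\sigma(j)$. So $O$ is a tensor product over the cycles of $\delta_\sigma$. A $k$-cycle gives a closed necklace of $2k$ alternating gates $g$ and $g^\dagger$, in which consecutive gates share one $\mathbb C^d$ factor. For $k=1$ the two gates cancel. Thus $O$ is supported on a set $\Lambda$ of at most $2n_\sigma$ cells, and

$$\Phi(O)=\sum_{\pi\in\mathfrak S_\Lambda}\xi_\pi\,\pi .$$

We first bound the overlaps $\psi_\pi=\mathrm{tr}(\pi^{-1}O)$. The normalized trace over one factor identifies the Schmidt indices of the two gates that meet there. A fully traced necklace gives $\sum_\alpha p_\alpha^k$, so $\psi_e=w(\sigma)$.

If $f\ge1$ factors of a necklace are left untraced, there remain $r^f\le d^{2f}$ terms. Each has a coefficient at most $\|p\|_\infty^k\le\sum_\alpha p_\alpha^k$. Each has operator norm at most $d^f$, because $\|A_\alpha\|,\|B_\alpha\|\le\sqrt d$. The partial trace therefore has norm at most $d^{3f}\sum_\alpha p_\alpha^k$.

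Let $|\pi|$ be the least number of transpositions with product $\pi$. Then $\pi$ moves at most $4|\pi|$ left and right factors, and its trace over the bulk factors is $m^{-|\pi|}$. Tracing out the unmoved factors first gives

$$|\psi_\pi|\le(d^{12}/m)^{|\pi|}\,w(\sigma). \tag{S3}$$

In the group algebra of $\mathfrak S_\Lambda$ we have $\psi=\xi\Omega$, where by Jucys's identity [13]

$$\Omega=\sum_\pi D^{-|\pi|}\pi=\prod_{i=1}^{|\Lambda|}\Big(1+\frac1D\sum_{j<i}(j\,i)\Big).$$

The $\ell^1$ norm on the group algebra is submultiplicative. Expanding each inverse factor in a geometric series gives

$$\|\Omega^{-1}-1\|_1\le\prod_{i<|\Lambda|}(1-i/D)^{-1}-1\le e^{|\Lambda|^2/D}-1.$$

Similarly, (S3) and $\sum_\pi z^{|\pi|}=\prod_{i<|\Lambda|}(1+iz)$ give

$$\|\psi/w(\sigma)-1\|_1\le e^{d^{12}|\Lambda|^2/2m}-1.$$

Combining the two bounds, with $|\Lambda|\le2n_\sigma$ and $1/D\le d^{12}/2m$, we get $\|\xi/w(\sigma)-1\|_1\le e^{\eta n_\sigma^2}-1$. ∎

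### 2. Sum over histories

Write $\mathcal T=\mathrm{diag}(w)+E$ and $\tilde w(\sigma)=w(\sigma)e^{\eta n_\sigma^2}$. Let $|E|$ be the entrywise modulus. By Lemma 1, column $\sigma$ of $\mathrm{diag}(w)+|E|$ sums to at most $\tilde w(\sigma)$. The same column of $|E|$ sums to at most $\eta n_\sigma^2\tilde w(\sigma)$.

The difference $K-\mathcal K_L(\rho)$ is a sum over closed $t$-step paths that contain at least one $E$-step. On such a path, every visited state is the origin of some $E$-step. Choose an $E$-step whose origin $\sigma$ maximizes $\tilde w$ along the path. There are $t$ possible times for it.

Now drop the condition that the path closes, and sum over the steps in order. The chosen step contributes at most $\eta n_\sigma^2\tilde w(\sigma)$. Each other step contributes at most $\tilde w(\sigma)$. With $\nu_n$ from (S2),

$$|K-\mathcal K_L(\rho)|\le\eta t\sum_\sigma n_\sigma^2\,\tilde w(\sigma)^t\le\eta tL\sum_{n=2}^Ln^2e^{\eta tn^2}\nu_n. \tag{S4}$$

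### 3. Proof of Theorem 2(i)

In the scaling limit $t/\ln L\to2/S_2$. Also $y=L\|p\|_\infty^t=L^{-\theta+o(1)}$, where

$$\theta=\frac{\ln\|p\|_\infty}{\ln\|p\|_2}-1\in(0,1].$$

For large $t$ we may therefore take $R=n^{\theta/3}$ in (S2), for every $2\le n\le L$. This gives

$$\nu_n\le\exp\big(-\tfrac\theta3\,n\ln n+x_L^2n^{2/3}\big).$$

For $2\le n\le L$ and $L\ge4$ we have $n/\ln n\le L/\ln L$. If $m\ge\Gamma L$, it follows that

$$\eta tn^2\le\frac{4d^{12}}{\Gamma}\,\frac t{\ln L}\;n\ln n .$$

Choose $\Gamma=1+48d^{12}/(\theta S_2)$. For large $t$ the right side is at most $\frac\theta6n\ln n$, so the last sum in (S4) stays bounded. Hence $|K-\mathcal K_L(\rho)|/L=O(t/m)\to0$, and (4) completes the proof. ∎

## D. Lower bounds from rare gates

We use a standard reproducing-kernel estimate, keeping track of the rank.

**Lemma 2.** *Let $f$ be a homogeneous polynomial of degree $n$ in the entries of a $D\times D$ matrix. If $\|M\|\le1$ and $\mathrm{rank}\,M\le k$, then*

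$$|f(M)|^2\le\binom{n+Dk-1}{n}\,\langle|f(u)|^2\rangle_{u\in U(D)}.$$

*Proof.* Expand $f=\sum_{\lambda\vdash n}\mathrm{Tr}[H_\lambda\pi_\lambda(\cdot)]$ in irreducible polynomial representations, and let $s_\lambda$ be the Schur functions. Schur orthogonality gives $\langle|f|^2\rangle=\sum_\lambda\|H_\lambda\|_2^2/s_\lambda(1^D)$. Moreover $\|\pi_\lambda(M)\|_2^2=s_\lambda(MM^\dagger)\le s_\lambda(1^k)$. The claim follows from the Cauchy–Schwarz inequality and the Cauchy identity $\sum_{\lambda\vdash n}s_\lambda(1^D)s_\lambda(1^k)=\binom{n+Dk-1}n$. ∎

We apply the lemma to $\mathrm{Tr}\,\mathcal W$, one independent gate at a time.

### 1. Cell model

Let $\Pi$ be a rank-two projector on $\mathbb C^m$. Replace $u_s$ by $1\otimes\Pi\otimes1$ for $s<t$. Replace $u_t$ by $P'\otimes\Pi\otimes P$, where $P$ and $P'$ are generalized Pauli matrices on $\mathbb C^d$. The trace becomes

$$2^L\big(\mathrm{Tr}[(P\otimes P')g^t]\big)^L.$$

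The mean of $|\mathrm{Tr}[(P\otimes P')g^t]|^2$ over the $d^4$ choices is $1$. Some choice therefore makes the modulus of the trace at least $2^L$.

All the substituted matrices have rank $2d^2$. Put $z=L/(2d^4m)$ and use $\binom ab\le(ea/b)^b$. Lemma 2 gives

$$\frac{\ln K}L\ge\ln4-\frac{t\,\ln[e(1+z)]}z .$$

The subtracted term decreases in $z$. For $z\ge t\ln t$ the right side is thus at least $\ln4-1-o(1)$, which exceeds $1/3$ for large $t$. This proves Theorem 2(ii). ∎

### 2. Brick-wall model

Replace every gate by the identity, so that the trace is $q^{2L}$. The TI model has $2t$ independent gates, each of degree $L$. The TI Floquet model has two, each of degree $tL$. Since $\binom{n+q^4-1}n\le(n+1)^{q^4}$, Lemma 2 gives both inequalities in Theorem 3.

Suppose that $K/(tL)$ has a finite positive scaling limit at $x$ in the TI Floquet model. Then $\ln K=\ln(tL)+O(1)$. The lower bound, the trivial bound $K\le q^{4L}$ and $\ln L=o(L)$ together give

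$$1-o(1)\le\frac{4x\,\ell(t)\ln q}{\ln t}\le2q^4+1+o(1).$$

Comparing two values of $x$ proves Theorem 3(ii). ∎

## E. Absence of a scaling form for the TI brick-wall model

Label the sites $a_1,b_1,\dots,a_L,b_L$. A *layer* applies one and the same gate to all pairs $(a_j,b_j)$, or to all pairs $(b_j,a_{j+1})$. Let $P_1$ and $P_2$ be the corresponding Haar twirls. They are orthogonal projections for the Hilbert–Schmidt product, and

$$K(t,L)=\mathrm{Tr}\,(P_1P_2P_1)^t .$$

The spectrum of $P_1P_2P_1$ lies in $[0,1]$, and the $L$ translations are independent fixed vectors.

We need to exclude further very slow modes. Gap estimates for spatially independent gates [14] do not cover this ensemble, so we prove a rough bound that suffices.

**Lemma 3.** *There is $B=B(q)$ such that, for large $L$, at most $L$ eigenvalues of $P_1P_2P_1$ exceed $1-(\ln L)^{-B}$.*

### 1. Proof of Theorem 3(i)

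Lemma 3 implies that, for $t'>t$,

$$0\le K(t',L)-L\le K(t,L)\,e^{-(t'-t)/(\ln L)^B}. \tag{S5}$$

Suppose that $K/L$ has a finite scaling limit $\kappa_0$ at $x$, and put $L(t)=\lfloor x\ell(t)\rfloor$. The lower bound of Sec. D forces $L(t)=O(t\ln t)$.

For large $n$, consider the $n+1$ times $n^2,n^2+n,\dots,2n^2$. The corresponding values of $\ln L(t)$ lie in an interval of length $O(\ln n)$. So two of these times, $t<t'$, satisfy $|\ln L(t)-\ln L(t')|=O(\ln n/n)$.

Set $L=L(t)$. As $n\to\infty$, both $(t,L)$ and $(t',L)$ are admissible sequences for the scaling limit at $x$. Thus $K(t,L)/L$ and $K(t',L)/L$ both tend to $\kappa_0$. But $t'-t\ge n$ and $\ln L=O(\ln n)$, so (S5) gives $\kappa_0=1$. ∎

### 2. Proof of Lemma 3

Let $\varepsilon^2=(\ln L)^{-B}$. Let $\mathcal E$ be the span of the eigenvectors with eigenvalue above $1-\varepsilon^2$, and take $O\in\mathcal E$ with $\|O\|_2=1$. Then $P_1O=O$ and $\|O-P_2O\|_2\le\varepsilon$. Conjugation by $\Delta$ layers therefore moves $O$ by at most $2\Delta\varepsilon$. All estimates below are uniform in $O$.

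Set $k=\lceil48\log_2L\rceil$. For a string $a\in\mathbb Z_q^L$, its $j$th *word* is $a^{[j]}=(a_j,\dots,a_{j+k})$. Call $a$ *good* if the $L$ shorter windows $(a_j,\dots,a_{j+k-1})$ are all distinct. For $v\in SU(q)$ and an integer-valued function $h$ on words, define

$$U_v(h)=\sum_a|a\rangle\langle a|\otimes\bigotimes_jv^{h(a^{[j]})},$$

where the $j$th factor acts on site $b_j$.

**Step 1: shallow circuits.** Suppose that $h$ is computed by a binary AND/NOT formula of depth $O(\ln k)$, whose leaves are Boolean functions of single letters. We show that $U_v(h)$ is a product of $k^{O(1)}$ layers, following Barrington [15].

Alternating layers of swaps move the two sublattices in opposite directions. In $O(k)$ layers they bring $a_{j+s}$ next to $b_j$ for all $j$, for any given $0\le s\le k$. Applying a controlled gate and undoing the swaps implements a leaf.

Negation is given by $U_v(1-h)=U_v(1)U_{v^{-1}}(h)$.

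For conjunction, write $v$ as a group commutator $[v_1,v_2]$ in $SU(q)$. In an eigenbasis of $v$, one may take a diagonal matrix and the cyclic shift, both rescaled to determinant one. Then $U_v(h_1h_2)=[U_{v_1}(h_1),U_{v_2}(h_2)]$. Each level of the formula multiplies the number of layers by at most four, which gives the claim.

**Step 2: approximate invariance under all $h$.** Let $v^{2q}=1$. Conjugation by $U_v(h)$ is a representation of the abelian group of all functions from words to $\mathbb Z_{2q}$. Let $Q_v$ project onto its fixed operators.

Encode words by $n=O(k)$ bits, letter by letter. Choose $i$ uniformly in $\{2,\dots,n+1\}$, and let $h$ be the indicator of the zero set of a uniformly random affine map $\mathbb F_2^n\to\mathbb F_2^i$. The Valiant–Vazirani lemma [16] states that this zero set meets any given nonempty set in exactly one point with probability at least $1/(8n)$.

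Apply this to the support of a nontrivial character $\chi$. It gives $\mathbb E|\chi(h)-1|^2\ge c_q/k$ for some $c_q>0$. Each such $h$ is a conjunction of $O(k)$ parity conditions, so Step 1 applies to it. Decomposing $O$ into characters,

$$\|O-Q_vO\|_2^2\le\frac k{c_q}\,\mathbb E\,\|U_v(h)OU_v(h)^\dagger-O\|_2^2\le k^{O(1)}\varepsilon^2 .$$

Fix $B$ so large that this is $o(1)$. Because $P_1O=O$, the same bound holds after any change of basis applied identically to all pairs $(a_j,b_j)$.

**Step 3: $O$ is concentrated on good strings.** For $i\ne j$, choose $\Sigma\subset\{0,\dots,k-1\}$ with $0\in\Sigma$ and $|\Sigma|\ge k/3$, such that the pairs $\{i+s,j+s\}$ with $s\in\Sigma$ are disjoint. A greedy choice works, since each pair meets at most two others. Let $\Pi_{ij}$ project onto the strings with $a_{i+s}=a_{j+s}$ for all $s\in\Sigma$. The projector $\Pi$ onto good strings obeys $1-\Pi\le\sum_{i\ne j}\Pi_{ij}$.

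Use the Fourier basis $\hat a$ on the $a$-sites. There $\Pi_{ij}$ is the average of the translations

$$\hat a\mapsto\hat a+\sum_{s\in\Sigma}\xi_s(e_{i+s}-e_{j+s}),\qquad\xi\in\mathbb Z_q^\Sigma .$$

For a projector $R$ diagonal in the basis $|\hat a,b\rangle$, the norm $\|R\Pi_{ij}R\|$ is thus the largest fraction of an orbit of these translations that lies in $R$.

First let $q\ge3$, and put $\zeta=e^{2\pi i/q}1\in SU(q)$. Take $O'=Q_\zeta O$, with the control string read in the Fourier basis. Then $O'$ commutes with the projectors $R$ that fix the number of occurrences, modulo $q$, of every word in $\hat a$. Each point in $R$ satisfies one of at most $2L$ conditions:

- $\hat a^{[i]}$ equals one of the at most $L$ words whose count in $R$ is nonzero; or
- $\hat a^{[i]}=\hat a^{[l]}$ for some $l\neq i$.

Take $\xi$ uniformly at random. A condition of the first kind has probability at most $q^{-|\Sigma|}$. A condition of the second kind includes the equations $\hat a_{i+s}=\hat a_{l+s}$ for $s\in\Sigma$.

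If $l\ne j$, equation $s$ has $\xi_s$ on the left and at most one other variable on the right. Each variable appears on at most two right sides. The resulting graph on $\Sigma$ has degree at most three, so it has an independent set of size at least $k/12$. Conditioning on the remaining variables bounds the probability by $q^{-k/12}$.

If $l=j$, the equations fix every $2\xi_s$. Since $q\ge3$, this has probability at most $2^{-|\Sigma|}$. Altogether,

$$\|R\Pi_{ij}R\|\le2L\cdot2^{-k/12}\le2L^{-3}. \tag{S6}$$

For $q=2$, only the case $l=j$ needs a different argument. Take $v=\sqrt{-1}\,\mathrm{diag}(1,-1)$. Obtain $O'$ by applying $Q_v$ twice, with control strings $\hat a$ and $\hat a+b$. Both families are diagonal in $|\hat a,b\rangle$, so the two projections commute. Now $R$ fixes, for both strings, the count modulo $4$ of every word, where an occurrence at $l$ has sign $(-1)^{b_l}$.

On an orbit, $b$ and $\hat a_i+\hat a_j$ are constant. There are two cases.

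- If $b_i=b_j$, a word occurring only at $i$ and $j$ has signed count $\pm2\ne0$. It is already covered by the conditions of the first kind.
- If $b_i\ne b_j$, one of the two control strings has different letters at $i$ and $j$ throughout the orbit. We use that string, for which $l=j$ cannot occur.

So (S6) holds for $q=2$ as well.

For every $q$, $O'$ commutes with all the $R$. Hence $\|\Pi_{ij}O'\|_2^2$ and $\|O'\Pi_{ij}\|_2^2$ are at most $2L^{-3}$. Summing over $i\neq j$ gives $\|O'-\Pi O'\Pi\|_2=o(1)$. By Step 2, $\|O-O'\|_2=o(1)$, and therefore $\|O-\Pi O\Pi\|_2=o(1)$.

**Step 4: counting.** Return to the computational basis. Let $X$ and $Z$ be the shift and clock matrices, multiplied by $e^{i\pi/q}$ when $q$ is even so that they lie in $SU(q)$. The products $U_X(h)U_Z(h')U_\zeta(h'')$ form a finite group, since the first two factors commute up to the central element $U_\zeta(\pm hh')$. The projection onto its commutant is $Q_XQ_ZQ_\zeta$.

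The group commutes with $\Pi$. So $O''=\Pi(Q_XQ_ZQ_\zeta O)\Pi$ lies in the commutant, and Steps 2 and 3 give $\|O-O''\|_2=o(1)$.

Consider a nonzero block $M=\langle a'|O''|a\rangle$, which is an operator on the $b$-sites. Both strings are good. Invariance under all $U_\zeta(h)$ forces them to have the same set of words. Within this set each word has a unique successor, determined by its last $k$ letters. Hence $a'=S^na$ for some $n$, where $S$ is the cyclic shift.

The words of $a$ are distinct, so the exponents $h(a^{[j]})$ can be chosen independently. Thus $S^{-n}M$ commutes with every string of clock and shift matrices, and is a scalar. It follows that $O$ is within $o(1)$ of

$$\mathcal F_a=\mathrm{span}\{S^n|a\rangle\langle a|\otimes S^n:\ n\in\mathbb Z_L,\ a\text{ good}\}.$$

Swapping $a_j$ with $b_j$ for all $j$ fixes $O$. So $O$ is also within $o(1)$ of

$$\mathcal F_b=\mathrm{span}\{S^{n'}\otimes S^{n'}|b\rangle\langle b|:\ n'\in\mathbb Z_L,\ b\text{ good}\}.$$

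Good strings are aperiodic, so the inner product of the displayed generators is

$$\langle a|S^{n'-n}|a\rangle\,\langle b|S^{n'-n}|b\rangle=\delta_{nn'}.$$

This does not depend on $a$ or $b$. The product of the orthogonal projections onto $\mathcal F_a$ and $\mathcal F_b$ therefore has rank at most $L$. It moves every unit vector of $\mathcal E$ by $o(1)$, so for large $L$ it is injective on $\mathcal E$. Hence $\dim\mathcal E\le L$. ∎
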